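# On the Connectedness Locus for Maps with Few Critical Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen Milnor's decomposition of the moduli space of bicritical rational maps. In every degree, the maps whose fixed points all repel form a 4-cell, as he conjectured. The closed connectedness locus meets each fiber of the cross-ratio map in a connected set, which need not be full. For arbitrary rational maps, we find the optimal bound for the number of cycles of Herman rings in terms of the number of critical values.

**Contents:**

0. Introduction
1. The variation of a multiplier
2. The four-cell $\mathcal C_{\rm NP}$
3. Connected fibers
4. Fibers which are not full
5. More critical values: counting Herman rings

Appendix A: Extremal examples

References

## §0. Introduction

A rational map of degree $n\ge2$ is *bicritical* if it has just two critical points. Milnor [M2] showed that the conjugacy classes of such maps form a space $\mathcal M\cong\mathbb C^2$, and that each Julia set is either connected or a Cantor set carrying the one-sided shift. Thus
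$$\mathcal M=\mathcal C\cup\mathcal S_{\rm hyp}\cup\mathcal S_{\rm par}$$
is the disjoint union of a connectedness locus and of hyperbolic and parabolic shift loci. He described the two shift loci, but left open basic questions about the shape of $\mathcal C$. We answer three of them, for every $n$.

Let $\mathcal C_{\rm NP}\subset\mathcal C$ be the open set where all fixed points repel. This is the part of $\mathcal C$ where no fixed point provides a reduction to polynomial dynamics. Milnor conjectured that it is a topological 4-cell, and proved this for $n=2$. For $n>2$ he left even simple connectivity open [M2, 3.2]. We prove that ***$\mathcal C_{\rm NP}$ is diffeomorphic to $\mathbb R^4$*** (Theorem 2.1).

The cross-ratio of the critical points and critical values gives a projection $X:\mathcal M\to\mathbb C$, with fibers $L_X\cong\mathbb C$. On the evidence of pictures, it was suggested in [M2, 6.3] that each $\overline{\mathcal C}\cap L_X$ might be connected and full, as it is in the polynomial fiber $L_0$. We prove that ***$\overline{\mathcal C}\cap L_X$ is connected for every $X$*** (Theorem 3.1), but ***fails to be full for a nonempty open set of $X$*** (Theorem 4.1).

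The dichotomy for Julia sets rests on the absence of Herman rings. Here we remove the bicritical hypothesis altogether. ***A rational map with $h$ cycles of Herman rings has at least $2h+1$ distinct critical values, and this bound is attained for every $h\ge2$*** (Theorem 5.1).

**Remark 0.1.** Shishikura [Sh] proved that $h\le n-2$ in degree $n$. Yang [Y] showed that a Herman ring requires two disjoint infinite critical orbits in the Julia set. (Compare Epstein [E] for the analogous count of non-repelling cycles.) Recently Fu, Su and Yang [FSY], extending [HX], showed that a map with three critical values has no Herman ring. These results might suggest the bound $2h+2$. Theorem 5.1 shows that $h=1$ is the only case in which that bound is right.

**Remark 0.2.** Later work on $\mathcal M$ includes [NP], on bounded hyperbolic components, and [PR], on the parabolic slice in degree two. I know of no earlier answer to the three questions above, apart from Milnor's quadratic case. His conjectures about limits of the slices ${\rm Per}_1(\lambda)$ and about the curves ${\rm Per}_p(\lambda)$ are not treated here.

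## §1. The Variation of a Multiplier

We quote four facts from [M2], using the numbering of the April 1999 version.

**(a)** [1.1–1.3] Every bicritical map is conjugate to some $(az^n+b)/(cz^n+d)$. The invariants
$$X=\frac{bc}{ad-bc},\qquad Y=\frac{a^{n+1}b^{n-1}+c^{n-1}d^{n+1}}{(ad-bc)^n}$$
identify $\mathcal M$ with $\mathbb C^2$. A critical point is fixed exactly when $X=0$.

**(b)** [3.1, 3.3, 4.1, 7.1] The class $(f)$ lies in $\mathcal S_{\rm hyp}$ exactly when both critical orbits converge to one attracting fixed point. All other cycles then repel. The complement of $\mathcal S_{\rm hyp}$ is the closure $\overline{\mathcal C}\subset\mathcal M$, and each $\overline{\mathcal C}\cap L_X$ is compact.

**(c)** [2.2–2.4] For $\lambda\ne0$, exactly one class in $L_X$ has a fixed point of multiplier $\lambda$. Its coordinate $Y=Y_X(\lambda)$ is the sum of $nX^{n-1}/\lambda$ and a polynomial in $X,\lambda$. In descending powers of $X$,
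$$Y_X(\lambda)=-2X^n+\big(n(\lambda+\lambda^{-1})+n-1\big)X^{n-1}+\tfrac{n^2-1}{12}(2\lambda-\lambda^2)X^{n-2}+\cdots.$$

**(d)** [2.4, 2.6] Let $\sigma_j$ be the elementary symmetric functions of the $n+1$ fixed point multipliers. Then $\sigma_{n+1}=n^{n+1}X^{n-1}$. For $j\le n-1$, the function $\sigma_j$ is a polynomial of degree $j$ in $X$ alone. Its leading coefficient is positive, and equals $n^{n+1}$ when $j=n-1$.

Each class with $X\neq0$ contains a map
$$f_{a,d}(z)=\frac{az^n+1}{z^n+d},\qquad\text{with}\quad X=\frac1{ad-1},\quad Y=(a^{n+1}+d^{n+1})X^n .$$
In the $(a,d)$-plane consider the vector fields $R=a\partial_a+d\partial_d$ and $T=a\partial_a-d\partial_d$. Then
$$RX=-2X(X+1),\qquad RY=-(2nX+n-1)Y,\qquad TX=0.\tag1$$
Set
$$E(\lambda)=\frac{(\lambda-n)^2}{4n\lambda},\qquad X_*=E(1)=\frac{(n-1)^2}{4n}.$$

**Lemma 1.1.** *The multiplier $\lambda\ne1$ of a simple fixed point of $f_{a,d}$ satisfies*
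$$R\log\lambda=2(X-X_*)\frac{1+\lambda}{1-\lambda}-\frac{n^2-1}{2n},\tag2$$
$$(T\log\lambda)^2=\frac{4(n+1)^2}{n}\,\frac{\lambda}{(1-\lambda)^2}\,\big(E(\lambda)-X\big).\tag3$$

**Proof.** The fixed point $z$ is neither $0$ nor $\infty$. Put $\mu=\lambda/n$, $A=az^n/(az^n+1)$ and $D=d/(z^n+d)$. From $\lambda=zf'(z)/f(z)$ we obtain
$$A+D=1+\mu,\qquad AD=\mu(X+1),\qquad (A-D)^2=(1-\mu)^2-4\mu X=4\mu\,(E(\lambda)-X).$$
Let $\delta=a\partial_a\pm d\partial_d$ and $\zeta=\delta\log z$. Differentiating $\log z=\log(az^n+1)-\log(z^n+d)$ gives $\zeta=(A\mp D)/(1-\lambda)$. Moreover
$$\delta\mu=A(1-A)(1+n\zeta)+D(1-D)(\pm1-n\zeta).$$
The sum of $A(1-A)$ and $D(1-D)$ is $\mu(2X+1-\mu)$, and their difference is $-\mu(A-D)$. Hence $T\log\lambda=-(n+1)(A-D)/(1-\lambda)$, which gives (3). Similarly
$$R\log\lambda=2X+1-\mu-\frac{n(A-D)^2}{1-\lambda}=\frac{(2X+1)(1+\lambda)-n-\lambda/n}{1-\lambda}.$$
This is (2), since $n+\lambda/n=(2X_*+1)(1+\lambda)+\frac{n^2-1}{2n}(1-\lambda)$. □

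## §2. The Four-Cell $\mathcal C_{\rm NP}$

**Theorem 2.1.** *For every $n\ge2$, the region $\mathcal C_{\rm NP}$ is diffeomorphic to $\mathbb R^4$.*

For $n=2$, Milnor observed that this region is star shaped when described by the three fixed point indices. In higher degree the indices satisfy nonlinear relations, and we need a substitute for radial contraction. By (1), the field $V=R/\big(2(X-X_*)\big)$ descends to $\mathcal M\smallsetminus L_{X_*}$. Its flow, in real time $t$, is given by
$$\dot X=\frac{X(X+1)}{X_*-X},\qquad \dot Y=\frac{2nX+n-1}{2(X_*-X)}\,Y.\tag4$$
The second equation is linear, so a trajectory exists as long as $X(t)$ does. In terms of $Z=X-X_*$ and $m=X_*(X_*+1)>0$, the first equation reads
$$\dot Z=-Z-(2X_*+1)-m/Z.\tag5$$

To each simple fixed point attach the number $w=(1+\lambda)/(1-\lambda)$. The point repels exactly when ${\rm Re}\,w<0$. The fixed point formula $\sum1/(1-\lambda_j)=1$ [M1, §12] becomes
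$$w_1+\cdots+w_{n+1}=1-n.\tag6$$
Thus $1-n<{\rm Re}\,w_j<0$ throughout $\mathcal C_{\rm NP}$.

A trajectory outside $L_0$ lifts to the $(a,d)$-plane, where (2) yields
$$\frac{d}{dt}\log\lambda=w+c,\qquad 2\dot w=(w^2-1)(w+c),\qquad\text{with}\quad c=\frac{n^2-1}{4n(X_*-X)}.\tag7$$
Since $w$ is imaginary when $|\lambda|=1$, all multipliers cross the unit circle in the same direction, determined by $X$ alone.

**Lemma 2.2.** *A trajectory through a point of $\mathcal C_{\rm NP}$ remains in $\mathcal C_{\rm NP}$ in forward time as long as ${\rm Re}\,X<X_*$. It remains there in backward time as long as ${\rm Re}\,X>X_*$.*

**Proof.** Put $s=t$ in the first case, where ${\rm Re}\,c>0$, and $s=-t$ in the second, where ${\rm Re}\,c<0$. Suppose that the trajectory first leaves $\mathcal C_{\rm NP}$ at $s=s_0$. As $s\nearrow s_0$ each fixed point converges, and some multiplier $\lambda$ tends to a point of the unit circle.

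If the limit is not $1$, then $\lambda$ is smooth at $s_0$. There $d\log|\lambda|/ds=|{\rm Re}\,c|>0$ by (7). This is impossible, since $|\lambda|>1$ for $s<s_0$.

If the limit is $1$, write $w=x+iy$. Then $x$ is negative and bounded, while $|y|\to\infty$. By (7),
$$2\dot y=-y^3+O(y^2),\qquad 2\dot x=-(3x+{\rm Re}\,c)\,y^2+O(|y|).$$
In the first case $|y|$ decreases whenever it is large, so it cannot tend to infinity. In the second case, near $s_0$ we have $dx/ds\le-\eta y^2$ for some $\eta>0$, and $d\log|y|/ds\le y^2$. So $x+\eta\log|y|$ is non-increasing, although it tends to $+\infty$. □

Let $\Omega$ be the half-plane ${\rm Re}\,X<X_*$ with the segment $[0,X_*)$ removed.

**Lemma 2.3.** *Every map with $X\notin\Omega$ has a non-repelling fixed point.*

**Proof.** This is clear for $X=0$. Suppose that $X>0$, so that $ad>1$. The zero $-1/a$ and the pole $-d$ of $u\mapsto(au+1)/(u+d)$ are then symmetric in the circle $|u|=|d/a|^{1/2}$, with the zero inside. Hence $f_{a,d}$ maps some disk $|z|<r$ onto a disk $|z|<r'$, and maps exterior onto exterior. So either the disk $|z|<r$ or its exterior is mapped into itself. The Denjoy–Wolff point of this self-map is a non-repelling fixed point.

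Since $\mathcal C_{\rm NP}$ is open, it remains to exclude a point of $\mathcal C_{\rm NP}$ with ${\rm Re}\,Z>0$. Follow its trajectory backwards, with $s=-t$. By (5), ${\rm Re}\,Z\ge e^s\,{\rm Re}\,Z(0)$. Therefore $dZ/ds-Z$ is bounded, the trajectory exists for all $s\ge0$, and $|Z|=O(e^s)$. Thus $X\to\infty$, with
$${\rm Re}(1/X)\ge\eta/|X|\qquad\text{for some }\eta>0.$$
By 2.2, all fixed points remain repelling.

The $n+1$ numbers $X/\lambda_j$ are the roots of the polynomial
$$\sum_{l=0}^{n+1}(-1)^l\,\frac{\sigma_{n+1-l}}{\sigma_{n+1}}\,X^{l-2}\,u^{n+1-l}.$$
Its first two coefficients tend to zero, since $|\sigma_n/\sigma_{n+1}|=|\sum1/\lambda_j|\le n+1$. By (d), it converges to a polynomial $u^{n-1}-\kappa u^{n-2}+\cdots$ with $\kappa>0$. So $n-1$ of its roots stay bounded, and their sum tends to $\kappa$.

For the corresponding fixed points, $w_j=-1-2/\lambda_j+O(|X|^{-2})$. By (6), the other two $w_j$ have sum $2\kappa/X+o(1/|X|)$. This eventually has positive real part, a contradiction. □

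**Lemma 2.4.** *A trajectory which starts over $\Omega$ exists for all $t\ge0$, stays over $\Omega$, and converges to the point $(X,Y)=(-1,0)$.*

**Proof.** If $X(0)$ is real, then it is negative, and $X(t)$ moves monotonically towards $-1$.

Otherwise (5) gives ${\rm Im}\,\dot Z=(m/|Z|^2-1)\,{\rm Im}\,Z$, so that $|{\rm Im}\,Z|\ge e^{-t}|{\rm Im}\,Z(0)|$. On bounded time intervals the trajectory therefore keeps away from the real axis, which contains the slit and the pole. It cannot escape to infinity in finite time, since (5) has linear growth. It cannot reach the line ${\rm Re}\,Z=0$, since ${\rm Re}\,\dot Z<0$ there.

Now put $\beta=X_*/(X_*+1)$ and $\gamma=n(n-1)/(n+1)$. Using principal branches, define
$$p=(X+1)(-X)^{-\beta},\qquad q=Y(-X)^{-\gamma}.$$
Substitution in (4) gives
$$\dot p=-\frac{4n}{(n+1)^2}\,p,\qquad \dot q=-\frac{2n}{n+1}\,q.\tag8$$
So $p$ and $q$ tend to zero. Since $0<\beta<1$, this forces $X\to-1$, and then $Y\to0$. □

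**Proof of 2.1.** The point $O=(-1,0)$ is the class of $1/z^n$. All its multipliers equal $-n$, so $O\in\mathcal C_{\rm NP}$. By the three lemmas, each forward trajectory starting in $\mathcal C_{\rm NP}$ stays there and converges to $O$. Near $O$ the map $\pi=(p,q)$ is a coordinate chart, which carries the flow to the linear flow $\Lambda_t$ of (8).

Choose a complete Riemannian metric on $\mathcal C_{\rm NP}$. Multiply $V$ by a smooth positive function, equal to $1$ near $O$, so that the product has bounded length. The resulting flow $\phi_t$ on $\mathcal C_{\rm NP}$ is defined for all real $t$. Its orbits still converge to $O$, since the factor is bounded below on the compact closure of each forward trajectory.

The expression $\Lambda_{-t}\circ\pi\circ\phi_t$ is therefore defined and independent of $t$ for large $t$, locally uniformly. It gives a smooth map $\mathcal C_{\rm NP}\to\mathbb C^2$. In the same way, $\phi_{-t}\circ\pi^{-1}\circ\Lambda_t$ gives a smooth inverse. □

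## §3. Connected Fibers

**Theorem 3.1.** *For every $n\ge2$ and every $X\in\mathbb C$, the compact set $\overline{\mathcal C}\cap L_X$ is connected.*

For $X=0$ this is the Douady–Hubbard theorem that the Multibrot set is connected; see [EMS]. For $X\ne0$ we use a winding number argument, suggested by the theory of Mandelbrot-like families in [DH].

**Proof.** Fix $X\ne0$. Let $K$ be the set of all $\lambda$ with $0<|\lambda|\le1$ and $(X,Y_X(\lambda))\in\overline{\mathcal C}$. By (b) and (c), it is compact and contains the unit circle. The set $\overline{\mathcal C}\cap L_X$ is the union of the image of $K$ and the bounded open set $\mathcal C_{\rm NP}\cap L_X$. Each component of the latter has its boundary in the image of the unit circle. So it suffices to prove that $K$ is connected.

Suppose not. Then $K$ has a nonempty compact, relatively open subset $K_0$ which misses the unit circle.

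**Step 1. A family near $K_0$.** With $\mu=\lambda/n$, represent the class $(X,Y_X(\lambda))$ by
$$f_\lambda(z)=\frac{Az^n+1-A}{(1-D)z^n+D},\qquad A+D=1+\mu,\quad AD=\mu(X+1).$$
The fixed point $1$ has multiplier $\lambda$. Interchanging $A$ and $D$ conjugates this map by $1/z$.

For $\lambda\in K_0$, exactly one critical point lies in the basin of $1$. Hence $A\ne D$, and exactly one ordering of $A,D$ puts that critical point at $\infty$. Since lying in the basin is an open condition, this choice is continuous on $K_0$. It therefore extends holomorphically to a neighborhood.

For $\lambda\in K_0$, the maximal linearization disk at $1$ has the critical point $\infty$ on its boundary [M1, §8]. Normalize the Koenigs coordinate to take the value $1$ at $\infty$, and let $B=B_\lambda$ be the closed linearization disk of radius $|\lambda|^{1/2}$. This Jordan disk is also defined for nearby $\lambda$, and varies continuously.

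Write $v=f_\lambda(0)$. Choose a compact, smoothly bounded neighborhood $N$ of $K_0$ in the punctured unit disk, with $N\cap K=K_0$. If $N$ is small enough, then for all $\lambda\in N$,
$$f_\lambda(B)\cup\{f_\lambda(\infty)\}\subset{\rm int}\,B,\qquad v\notin B\cup\{0,\infty\}.$$
Let $U_j=f_\lambda^{-j}(\widehat{\mathbb C}\smallsetminus B)$. Then $\overline U_{j+1}\subset U_j$ and $\overline U_1\subset\mathbb C$. The set $F_\lambda=\bigcap U_j$ is the complement of the basin of $1$.

**Step 2. A logarithm over $\partial N$.** For $\lambda\in\partial N$ the point $v$ lies in the basin. Let $m=m(\lambda)\ge1$ be the least index with $v\notin U_m$. Each of $U_0,\dots,U_{m-1}$ contains exactly one critical value, namely $v$. By induction, $U_1,\dots,U_m$ are disks containing $0$. So $1-z/v$ has a unique logarithm $\ell_\lambda$ on $U_m$ with $\ell_\lambda(0)=0$.

We claim that $\ell_\lambda(z)$ is jointly continuous for $\lambda\in\partial N$ and $z\in F_\lambda$. At a given parameter, choose a Jordan domain $W$ with
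$$\overline U_{m+1}\cup\{0\}\subset W,\qquad \overline W\subset U_m .$$
These inclusions persist for nearby $\lambda$, as does the relation $v\in U_{m-1}\smallsetminus\overline W$. Thus $m(\lambda)$ is $m$ or $m+1$, and $U_{m(\lambda)}$ either contains $W$ or is contained in $W$. In both cases $\ell_\lambda$ agrees on $F_\lambda$ with the logarithm of $1-z/v$ on $W$ which vanishes at $0$. The latter is jointly continuous, proving the claim.

**Step 3. The argument principle.** Fix $j\ge0$ and $p\ge1$. Form the product
$$\Pi(\lambda)=\prod(1-z/v)$$
over the solutions $z\in F_\lambda$ of $f_\lambda^{\circ(j+p)}(z)=f_\lambda^{\circ j}(z)$, counted with multiplicity. The omitted solutions are those in the basin, or equivalently those with $f_\lambda^{\circ j}(z)=1$. They form an open and closed part of the curve of all solutions. Hence $\Pi$ is holomorphic.

By Step 2, the sum $\sum\ell_\lambda(z)$ is a continuous logarithm of $\Pi$ on $\partial N$. So $\Pi$ has no zero in $N$. In particular, there is no $\lambda\in N$ for which the orbit of $v$ lands on a repelling cycle.

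Take a boundary point $\lambda_0$ of $K_0$ and a repelling cycle of $f_{\lambda_0}$ of period at least three. This cycle moves holomorphically over a disk $\Delta\subset N$ about $\lambda_0$. By Montel's theorem, the functions $\lambda\mapsto f_\lambda^{\circ j}(v)$ form a normal family on $\Delta$. They converge to $1$ on the nonempty open set $\Delta\smallsetminus K_0$, hence also at $\lambda_0$. This contradicts $\lambda_0\in K_0$. □

## §4. Fibers Which Are Not Full

**Theorem 4.1.** *For every $n\ge2$ there is a nonempty open set of values $X$ for which $\mathcal S_{\rm hyp}\cap L_X$ has a bounded component.*

We will take the narrow gap between two tangent hyperbolic components, and close it off by a curve of maps with an indifferent fixed point. This requires the following transversality statement.

**Lemma 4.2.** *Some map $f_{a,d}$ has fixed points with multipliers $\lambda_1=i$ and $\lambda_2=-1$, such that $T\log\lambda_1$ and $T\log\lambda_2$ are nonzero and have non-real ratio.*

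**Proof.** By (c), classes with these two multipliers correspond to the roots of
$$Y_X(i)-Y_X(-1)=2nX^{n-1}+\tfrac{n^2-1}{6}(2+i)X^{n-2}+\cdots.\tag9$$
The mean of the roots is $-(n+1)(2+i)/(12n)$. Compare it with the two points
$$E(-1)=-\frac{(n+1)^2}{4n},\qquad E(i)=-\frac12-\frac{n^2-1}{4n}\,i .$$
Its imaginary part lies between theirs, while its real part exceeds both of theirs. So it is not on the line through these two points. Hence some root $X_0$ is not on that line either.

The corresponding map has two parabolic fixed points, each of which attracts a critical orbit. No critical point is fixed, so $X_0\ne0$ and the map is conjugate to some $f_{a,d}$. Since $\lambda/(1-\lambda)^2$ is negative on the unit circle, (3) shows that $(T\log\lambda_1/T\log\lambda_2)^2$ is a positive multiple of $(E(i)-X_0)/(E(-1)-X_0)$. This number is finite and not real. □

**Proof of 4.1.** Work near the map of 4.2, and write $\lambda_2=-e^u$. Then $(X,u)$ are local coordinates in the $(a,d)$-plane, because $dX\neq0$, $TX=0$ and $Tu\ne0$. We have
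$$\log|\lambda_1|=\alpha(X)+{\rm Re}\big(\kappa(X)u\big)+O(|u|^2),\qquad \alpha(X_0)=0,\quad\kappa(X_0)\notin\mathbb R .$$
The harmonic function $\alpha$ is not constant, since (9) has only finitely many roots. So the open set $\{\alpha<0\}$ accumulates at $X_0$.

At our base map there are only two critical orbits, so each parabolic point has just one cycle of petals. In a coordinate centered at the second fixed point, we therefore have
$$f^{\circ2}(z)=z+z\big(2u+bz^2+O(|u|^2+|uz|+|z|^3)\big),\qquad b=b(X)\ne0 .$$
For small $u\ne0$ this gives a cycle of period two with $bz^2=-2u+O(|u|^{3/2})$. Its multiplier is $1-4u+O(|u|^{3/2})$, uniformly for $X$ near $X_0$.

Choose a sign and a number $\delta>0$ so that ${\rm Re}(\kappa(X_0)u)/|u|$ has a positive lower bound on the sector
$$S=\{u\ ;\ |{\rm Re}\,u|<\pm\delta\,{\rm Im}\,u,\ \ |u|<r\}.$$
Fix $r$ small, and then take any $X$ sufficiently close to $X_0$ with $\alpha(X)<0$. The boundary of $S$ has these properties:

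- On the circular arc, $|\lambda_1|>1$.
- On the side ${\rm Re}\,u<0$ and at the vertex, $|\lambda_2|\le1$.
- On the side ${\rm Re}\,u>0$, the cycle of period two attracts.

Let $W=\{u\in S\ ;\ |\lambda_1|<1\}$. At each point of $\partial W$ there is either an indifferent fixed point or a pair of attracting cycles. So $\partial W$ maps into $\overline{\mathcal C}$, by (b).

We claim that some point of $W$ maps into $\mathcal S_{\rm hyp}$. Since $\alpha(X)<0$, the set $W$ contains a purely imaginary point $u_0$. For $u$ near $u_0$, one critical orbit converges to the first fixed point. If the other never did, it would avoid a fixed small disk in that basin. Both critical orbits would then form normal families in $u$. By the Mañé–Sad–Sullivan–Lyubich stability theorem [Mc, Theorem 4.2], every indifferent cycle at $u_0$ would remain indifferent nearby. This fails for $\lambda_2=-e^u$, proving the claim.

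The map $u\mapsto Y=Y_X(-e^u)$ is open. So the image of $W$ is a bounded open subset of $L_X$ which meets $\mathcal S_{\rm hyp}$ and has its boundary in $\overline{\mathcal C}$. It must contain a whole component of $\mathcal S_{\rm hyp}\cap L_X$. □

## §5. More Critical Values: Counting Herman Rings

Now let $f$ be any rational map of degree at least two.

**Theorem 5.1.** *If $f$ has $h$ cycles of Herman rings and $k$ distinct critical values, then $k\ge2h+1$. For every $h\ge2$ there is a map with $k=2h+1$.*

Four critical values allow one ring, as the classical cubic examples show. Thus the largest number of cycles for maps with at most $k$ critical values is exactly $\lfloor(k-1)/2\rfloor$, for every $k\ge2$ other than $k=3$. In that one case it is zero, by [FSY]. Since $k\le2n-2$ in degree $n$, the theorem contains Shishikura's bound $h\le n-2$.

**Remark 5.2.** If $h=0$ and no Fatou component contains two critical values, then the Julia set is connected, by the pullback argument of [M2, §3]. For $k=2$ this leads to Milnor's dichotomy.

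The dichotomy itself fails for every other type of branched covering. Indeed, if $g$ has at least three critical values, then one of them has two or more preimages. Composing on both sides with Möbius maps, we may assume that $g$ fixes $0$, has a fixed critical point at $\infty$, and has a finite pole. For small $\epsilon$, the map $\epsilon g$ has two attracting basins, so its Julia set is not totally disconnected. That Julia set lies in small disjoint disks about the poles and meets each of them, so it is not connected either.

We prove the inequality here, and construct the examples in Appendix A. The idea of perturbing rotation domains until they capture critical orbits is Shishikura's. Steps 1 and 4 adapt arguments of [Sh] and [M2, Appendix A]. The perturbation below is only locally defined, and needs no surgery.

**Proof of the inequality.** Assume $h\ge1$. In each ring choose a thin closed annulus, bounded by invariant curves and containing no critical value, so that the union $\mathcal A$ satisfies $f(\mathcal A)=\mathcal A$. Call the boundary circles of $\mathcal A$ *sides*. The map $f$ permutes the sides, in $2h$ orbits.

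For a side $s$, let $P(s)$ be the closure of the component of $\widehat{\mathbb C}\smallsetminus\mathcal A$ adjacent to $s$. Define $Q(s)\subset P(s)$ in the same way, using $\widehat{\mathbb C}\smallsetminus f^{-1}(\mathcal A)$. Then $Q(s)$ is the component of $f^{-1}(P(fs))$ containing $s$. Distinct $P$'s are disjoint compact surfaces with smooth boundary, and so are distinct $Q$'s.

**Step 1.** *Every orbit of sides contains an $s$ with $Q(s)\ne P(s)$.* Otherwise an iterate of $f$ would map $P(s)$ onto itself, and the interior of $P(s)$ would lie in the Fatou set. But this interior contains a boundary component of a Herman ring.

Note that if $Q(s)\ne P(s)$, then $Q(s)$ has a boundary circle which is not a side. Every such circle lies in the interior of $P(s)$.

**Step 2. Pushing the sides inward.** Suppose that $Q=Q(s)\ne P(s)$, and choose a coordinate with $\infty\notin Q$. Along each side in $\partial Q$, the linearizing coordinate $\zeta$ of the ring gives an inward normal field $\pm\zeta\,\partial_\zeta$, holomorphic near that side.

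Every component of the complement of these sides contains a point outside $Q$. For the component containing ${\rm int}\,Q$, this follows from the extra boundary circle. By Runge's theorem there is a rational function $r$, with no pole on $Q$, such that $r(z)\partial_z$ points strictly into $Q$ along these sides. Define $G(z)=z+\epsilon r(z)$ on $Q$. On each piece with $Q(s)=P(s)$, let $G$ be the identity.

For small $\epsilon>0$, the map $G$ is conformal and injective on the union of the $Q$'s, and $G(Q(s))\subset P(s)$. Let $C(s)$ be the thin closed collar between $s$ and $G(s)$. It reduces to the circle $s$ when $Q(s)=P(s)$. The collars are disjoint, and $C(s)$ meets the image of $G$ only in $G(s)$.

**Step 3. Growing annuli.** Fix an orbit of sides. For each $s$ in it we define closed, possibly degenerate, annuli $A_j(s)\subset Q(s)$ and $B_j(s)\subset P(s)$, each having $s$ as one boundary circle. Put $A_0(s)=s$ and
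$$B_j(s)=C(s)\cup G(A_j(s)).$$
If some $B_j(s)$ in this orbit contains a critical value, stop. Otherwise let $A_{j+1}(s)$ be the component of $f^{-1}(B_j(fs))$ containing $s$. It covers $B_j(fs)$, with degree one because $f$ is injective on $s$. Grötzsch's inequality gives
$${\rm mod}\,A_{j+1}(s)\ \ge\ {\rm mod}\,C(fs)+{\rm mod}\,A_j(fs).$$

If the process never stopped, all these moduli would tend to infinity, by Step 1. But if $Q(s)\ne P(s)$, then $A_j(s)$ separates two fixed complementary disks of $Q(s)$, so its modulus is bounded. Hence the process stops. Select one side $s$ in the orbit, and one critical value, lying in the last $B_j(s)$.

Annuli belonging to different sides are disjoint, whether or not the sides lie in the same orbit. This is clear for the $A_0(s)$. If it holds for the $A$'s of index at most $j$, then by Step 2 it holds for the $B$'s of index at most $j$. It then holds for the $A$'s of index at most $j+1$, since $f$ maps each $A_l(s)$ into $B_{\max(l-1,0)}(fs)$.

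We have thus selected $2h$ distinct critical values. They are assigned to distinct sides, and the value assigned to $s$ lies in $P(s)$.

**Step 4. One more critical value.** Some $P(s)$ is a disk, bounded by an innermost side. If $P(fs)$ is a disk containing at most one critical value, then $Q(s)$ is a disk bounded by $s$, and so $Q(s)=P(s)$. By Step 1, this cannot continue backwards around a whole orbit. Hence some disk $P(s)$ contains at least two critical values. It has only one side, so at most one of them was selected in Step 3. Therefore $k\ge2h+1$. □

## Appendix A. Extremal Examples

We use Shishikura's gluing of Siegel disks ([Sh, §9], [BF, §7.3]), arranged so that old and new critical values can be made to coincide. Let $\theta=(\sqrt5-1)/2$. Call a cycle $z_0\mapsto z_1\mapsto z_2\mapsto z_0$ *golden* if its multiplier is $e^{\pm2\pi i\theta}$. By Siegel's theorem such a cycle is linearizable.

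**Lemma A.1.** *There is a cubic map with three critical values, two of which belong to a golden cycle.*

**Proof.** The polynomial $B(z)=z^3-3z$ has critical values $2,-2,\infty$. It fixes $\pm2$, with derivative $9$. For $s\ne\pm1,\pm2$, let $M$ be the Möbius map sending $2,-2,B(s)$ to $-2,s,2$ respectively. Then $M\circ B$ has the cycle $2\mapsto-2\mapsto s\mapsto2$, and its critical values are $-2$, $s$ and $M(\infty)$.

The product of the derivatives of a Möbius map at three points equals the product of its three difference quotients. Here this product is
$$\frac{s^2-4}{B(s)^2-4}=\frac1{(s^2-1)^2}.$$
So the multiplier of the cycle is $9\cdot9\cdot3(s^2-1)/(s^2-1)^2=243/(s^2-1)$. Take $s^2=1+243e^{-2\pi i\theta}$. □

**Lemma A.2.** *Suppose that $F$ has $k$ critical values and a golden cycle $(z_j)$, with $z_0$ a critical value. Then there is a rational map with more cycles of Herman rings than $F$, and with a golden cycle $(z_j')$, satisfying whichever of the following we choose.*

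1. *It has $k+2$ critical values, and $z'_j$ is a critical value whenever $z_j$ is.*
2. *It has $k+1$ critical values, and for $j=1,2$ the point $z_j'$ is a critical value whenever $z_j$ is.*

**Proof.** Let $\rho=\omega^3$ be the multiplier of the cycle. The quadratic map
$$q(z)=\frac{z(z+\bar\rho)}{1+\bar\rho z}$$
has Siegel fixed points at $0$ and $\infty$, both of multiplier $\bar\rho$. Neither is a critical value. Take three spheres $\widehat{\mathbb C}_j$, indexed modulo $3$. Define $q_j:\widehat{\mathbb C}_j\to\widehat{\mathbb C}_{j+1}$ by $q_0=q_1={\rm id}$ and $q_2=q$.

Choose linearizing coordinates $\phi_j$ with a simple zero at $z_j$, and $\psi_j$ with a simple pole at $\infty\in\widehat{\mathbb C}_j$, so that
$$\phi_{j+1}\circ F=\omega\phi_j,\qquad\psi_{j+1}\circ q_j=\omega\psi_j .$$
Scale them so that the disks $|\phi_j|<2$ and $|\psi_j|>1/2$ are very small. In particular, these disks contain no critical values other than the $z_j$.

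Let $S\subset\widehat{\mathbb C}$ be the complement of the three disks $|\phi_j|<1$. Let $S_j\subset\widehat{\mathbb C}_j$ be the complement of the disk $|\psi_j|>1$. Glue $S_j$ to $S$ by the rule $\psi_j=\phi_j$, obtaining a Riemann sphere $\Sigma$. Near the $j$-th seam the two coordinates combine to a chart $\zeta$ on an annulus $H_j=\{1/2<|\zeta|<2\}$. Put $H=\bigcup H_j$.

Let $y_j\in S_j$ be the origin, except that in case 2 we let $y_0\in S_0$ be a critical value of $q$. Choose quasiconformal homeomorphisms
$$\chi:\widehat{\mathbb C}\to\Sigma,\qquad\chi_j:\widehat{\mathbb C}_j\to\Sigma,$$
equal to the inclusion on $S$ and on $S_j$ respectively, and conformal outside the preimage of $H$, with $\chi(z_j)=y_j$. To construct them on a removed disk, take a Riemann map onto the required disk in $\Sigma$, with the prescribed value at the center, and correct it in a thin boundary collar. Define
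$$\Phi=\chi\circ F\ \text{ on }S,\qquad\Phi=\chi_{j+1}\circ q_j\ \text{ on }S_j .$$

This map is quasiregular, and carries $H_j$ onto $H_{j+1}$ by $\zeta\mapsto\omega\zeta$. It can fail to be holomorphic only on $\Phi^{-1}(H)\smallsetminus H$, which each orbit visits at most once. Pull back the standard conformal structure from $H$ under all iterates, and keep the standard structure elsewhere. The result is invariant and has bounded dilatation. So $\Phi$ is quasiconformally conjugate to a rational map.

The critical values of $\Phi$ are the $\chi$-images of those of $F$, together with the two critical values of $q$ in $S_0$. This gives the required counts. The conjugacy is conformal on the three copies of the Siegel disk of $q$ about $0$. Their centers $z_j'$ therefore form a golden cycle with the stated properties.

Near a repelling cycle of $F$ or of the $q_j$, the map $\Phi$ agrees with the original map, so the cycle remains repelling. Hence $J(F)$ and the three copies of $J(q)$ lie in the new Julia set. Each Herman ring of $F$ is still periodic and has its boundary in the Julia set, so it is still a Herman ring. Finally, $H_0$ lies in a rotation domain and separates the Julia set. It therefore lies in a Herman ring, disjoint from the old ones. □

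**Proof of 5.1 (conclusion).** Let $h\ge2$, and start with the map of A.1. Apply case 1 of A.2 a total of $h-2$ times. Then apply case 2 twice, each time numbering the golden cycle so that $z_0$ is a critical value. The result has $3+2(h-2)+2=2h+1$ critical values, and at least $h$ cycles of Herman rings. By the inequality, it has exactly $h$. □
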